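\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,microtype}
\usepackage[hmargin=1.25in, vmargin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\bone{\mathbf{1}}
\newcommand\XB{\mathit{XB}}

\begin{document}

\title{Graphs with equal homomorphism polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homomorphism polynomial of order $n$ of a graph $G=(V,E)$,
\[
\cP_n(G) \ := \sum_{c\,:\,V\to[n]} \ \prod_{v\in V} x_{c(v)} \prod_{vw\in E} y_{c(v)c(w)} \, ,
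\]
which contains the partition function of every spin model with $n$ states.
We prove Markstr\"om's conjecture that no $\cP_n$ distinguishes all graphs: there are two graphs on $O(n^2)$ vertices with the same $\cP_n$ and different chromatic numbers.
Our method resembles antisymmetrizing the vertex weights in the $q$-chromatic polynomial of Bajo, Beck, and Vindas-Mel\'endez.
It shows that every graph invariant obeying a local linear relation is incomplete, and it characterizes the families of spin models that distinguish all graphs.
We also prove that, on simple graphs, neither the $U$-polynomial nor the loopy polynomial determines the other. This disproves a conjecture of Kirillov, Nenashev, Shapiro, and Vaintrob.
\end{abstract}

\maketitle


\section{Introduction}

The \emph{homomorphism polynomial} of order $n$ of a graph $G=(V,E)$ is
\[
\cP_n(G) \ := \sum_{c\,:\,V\to[n]} \ \prod_{v\in V} x_{c(v)} \prod_{vw\in E} y_{c(v)c(w)} \, ,
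\]
where $[n]:=\{1,\dots,n\}$ and the $x_a$ and $y_{ab}=y_{ba}$ are indeterminates. (Graphs are finite and simple unless we say otherwise.)
For each $n$-coloring, proper or not, it records the sizes of the color classes and the numbers of edges inside and between them. It therefore counts the homomorphisms from $G$ to every weighted graph on $n$ vertices.

A close relative is the \emph{$q$-chromatic polynomial} of Bajo, Beck, and Vindas-Mel\'endez~\cite{BBV},
\[
\chi_G^\lambda(q,n) \ := \sum_{\substack{\text{proper colorings}\\ c\,:\,V\to[n]}} q^{\sum_{v\in V}\lambda_v c(v)} ,
\]
which depends on vertex weights $\lambda\in\ZZ_{>0}^V$. Its unweighted case $\lambda=\bone$, due to Loebl~\cite{Loebl}, is the value of $\cP_n(G)$ at $x_a=q^a$, $y_{aa}=0$, and $y_{ab}=1$ for $a\ne b$.

\begin{example}
For a single edge, $\cP_2(K_2)=x_1^2y_{11}+2x_1x_2y_{12}+x_2^2y_{22}$, and the substitution above gives $\chi_{K_2}^\bone(q,2)=2q^3$.
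\end{example}

Markstr\"om~\cite{Markstrom} observed that $\cP_n$ distinguishes all graphs on $n$ vertices. His computer search showed that the smallest non-isomorphic graphs with equal $\cP_2$ have $8$ vertices, that those with equal $\cP_3$ have $10$, and that $\cP_4$ distinguishes all graphs on at most $10$ vertices. He proposed the following.

\begin{conjecture}[{\cite[Conjecture~5.2]{Markstrom}}]\label{conj:markstrom}
For every $n$ there are non-isomorphic graphs $G$ and $G'$ with $\cP_n(G)=\cP_n(G')$.
\end{conjecture}

We know of no earlier example for any $n\ge4$. Our first result proves the conjecture, with graphs of quadratic size.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are connected graphs $G$ and $G'$ on $(n+1)(3n+1)$ vertices such that $\cP_n(G)=\cP_n(G')$, while $G$ has chromatic number $n+1$ and $G'$ has chromatic number $n+2$.
\end{theorem}

Since $\cP_{n+1}$ detects $(n+1)$-colorability, it is strictly stronger than $\cP_n$ for every $n$.
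Markstr\"om also asked how fast the order $\nu(n)$ of a smallest pair grows~\cite[Problem~5.3]{Markstrom}. We now have $n<\nu(n)\le(n+1)(3n+1)$; we do not determine the exact rate.

Two ideas in~\cite{BBV} have counterparts here. The first is to treat the weights $\lambda$ as parameters that can be varied, and traded for unweighted graphs. The second is that the resulting counts are polynomials of bounded degree in a $q$-integer. Our main step is to antisymmetrize in pieces glued to a graph whose symmetries are even permutations. The antisymmetrized sum is a determinant, and it is also the difference of just two graphs.
This applies to any invariant that obeys a \emph{local relation}, that is, a linear identity among the graphs obtained by gluing certain fixed pieces to an arbitrary graph (see Section~\ref{sec:local} for the definition).

\begin{theorem}\label{thm:local}
If a graph invariant with values in a field satisfies a local relation, then it takes the same value on two non-isomorphic connected graphs.
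\end{theorem}

There are several earlier uses of symmetry to make graph polynomials agree. Tutte's rotors~\cite{Tutte} use cyclic symmetry. They were adapted to the polychromate by Brylawski~\cite{Brylawski}, to the bivariate Ising polynomial by Andr\'en and Markstr\"om~\cite{AM}, and to graphs of large girth by Aliste-Prieto, Crew, Spirkl, and Zamora~\cite{ACSZ}. Our construction extends the rotor of order three from the alternating group $A_3$ to~$A_r$.
Signed sums over a symmetric group appear, as linear identities with many terms, in the characterization of partition functions by Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver~\cite{DGLRS}. Local relations are linear dependencies in the connection matrices of Freedman, Lov\'asz, and Schrijver~\cite{FLS}. The proof of Theorem~\ref{thm:main} uses the parity gadget of Cai, F\"urer, and Immerman~\cite{CFI}.

The method also compares invariants that use arbitrarily many colors. Merino and Noble~\cite{MN} asked for loopless graphs with the same $U$-polynomial~\cite{NW} and different extended $U$-polynomials, and Markstr\"om~\cite[Section~6]{Markstrom} asked whether $U$ determines $\cP_2$.
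Recently Kirillov, Nenashev, Shapiro, and Vaintrob~\cite{KNSV} answered the first question with a pair of multigraphs. For simple graphs they conjectured that $U$ and their \emph{loopy polynomial} $\cL$ distinguish exactly the same pairs, and they verified this up to eleven vertices. They also asked whether $\cL$ determines the extended $U$-polynomial of a loopless multigraph.

\begin{theorem}\label{thm:loopy}
There are connected simple graphs
\begin{enumerate}[label={\rm(\alph*)}]
\item with the same $U$-polynomial, but different loopy polynomials and different $\cP_2$;
\item with the same loopy polynomial, but different $U$-polynomials.
\end{enumerate}
\end{theorem}

So their conjecture fails in both directions, and Markstr\"om's question has a negative answer. The extended $U$-polynomial determines both $U$ and $\cL$ \cite[Section~1]{KNSV}. Hence (a) solves the problem of Merino and Noble without parallel edges, and (b) answers the last question negatively.

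Section~\ref{sec:weights} discusses vertex weights and proves Theorem~\ref{thm:main}.
In Section~\ref{sec:local} we prove Theorem~\ref{thm:local} and apply it to bipartite graphs of large girth (Corollary~\ref{cor:bipartite}) and to polynomials definable in monadic second-order logic (Corollary~\ref{cor:rank}).
Section~\ref{sec:families} characterizes the families of spin models that distinguish all graphs (Theorem~\ref{thm:families}).
In Section~\ref{sec:loopy} we prove a converse to our construction (Theorem~\ref{thm:converse}) and deduce Theorem~\ref{thm:loopy}.


\section{Vertex Weights}\label{sec:weights}

A \emph{spin model} with $n$ colors over a field $K$ consists of a vector $x\in K^n$ and a symmetric matrix $B\in K^{n\times n}$. Its \emph{partition function} $Z(G)$ is the value of $\cP_n(G)$ at $x$ and $y=B$. In particular, $\cP_n$ is itself a partition function over a field of rational functions.

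The \emph{Potts model} has $B_{ab}=1+t\delta_{ab}$. Writing $p_j:=\sum_a x_a^j$ and expanding the product over the edges, its partition function is
\[
\XB_G \ = \ \sum_{S\subseteq E} t^{|S|}\prod_{C} p_{|C|} \, ,
\]
where $C$ runs over the vertex sets of the components of $(V,S)$. With infinitely many variables $x_a$ this is Stanley's Tutte symmetric function, and $t=-1$ gives the chromatic symmetric function $X_G$. Noble and Welsh~\cite[Theorem~6.2]{NW} proved that $\XB_G$ and $U_G$ determine each other. Thus two graphs have the same $U$-polynomial if and only if they have the same partition function in every Potts model.

A \emph{$k$-labeled graph} has $k\ge1$ distinct vertices, its \emph{terminals}, labeled $1,\dots,k$; isomorphisms must preserve the labels. It is a \emph{$k$-piece} if each of its components contains a terminal. The product $FH$ of two $k$-labeled graphs is their disjoint union with equally labeled terminals identified. It is simple if the terminals of $H$ are pairwise non-adjacent.

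Given a spin model, the \emph{color function} of $F$ assigns to each $c:[k]\to[n]$ the value
\[
F(c) \ := \ \sum_{\bar c} \ \prod_{v \text{ not a terminal}} x_{\bar c(v)} \prod_{vw\in E(F)} B_{\bar c(v)\bar c(w)} \, ,
\]
where $\bar c$ runs over the extensions of $c$ to $V(F)$. With $x^c:=\prod_i x_{c(i)}$ we have
\begin{equation}\label{eq:glue}
(FH)(c) \ = \ F(c)\,H(c) \qquad\text{and}\qquad Z(FH) \ = \ \sum_c x^c\,F(c)\,H(c) \, .
\end{equation}
For $k=1$, hanging $F$ at a vertex $v$ multiplies the weight of a coloring by $F(c(v))$, just as the weight $\lambda_v$ multiplies it by $q^{\lambda_vc(v)}$. The following rooted form of the expansion in~\cite[Section~3]{BBV} makes the analogy exact; see~\cite{LW} for more on rooted chromatic functions.

\begin{lemma}\label{lem:poly}
Let $F$ be a $1$-piece with at most $d$ vertices. There are $g_0,\dots,g_{d-1}\in\ZZ[t,p_1,p_2,\dots]$ such that, in every Potts model and for every color $a$,
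\[
F(a) \ = \ \sum_{j=0}^{d-1} g_j\,x_a^j \, .
\]
\end{lemma}

\begin{proof}
Expanding $\prod_{vw}(1+t\delta_{\bar c(v)\bar c(w)})$ gives
$F(a)=\sum_{S\subseteq E(F)} t^{|S|}x_a^{|C_0|-1}\prod_{C\ne C_0}p_{|C|}$,
where $C_0$ is the component of $(V(F),S)$ that contains the terminal.
\end{proof}

For $t=-1$ and $x_a=q^a$, the lemma says that $F(a)$ is a polynomial of degree less than $d$ in the $q$-integer $[a]_q=\frac{1-q^a}{1-q}$. Equivalently, hanging $F$ at $v$ is a linear combination of raising $\lambda_v$ by $0,1,\dots,d-1$. The next example shows what happens when the weights are permuted.

\begin{example}\label{ex:vandermonde}
Suppose that every even permutation of the vertices $u_0,\dots,u_n$ of a graph $\Gamma$ extends to an automorphism. Let $\lambda_{u_j}=j+1$, give all other vertices weight $1$, and let $\lambda'$ arise from $\lambda$ by exchanging the weights of $u_0$ and $u_1$. Averaging over the even permutations produces a Vandermonde determinant:
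\[
\chi_\Gamma^\lambda(q,m)-\chi_\Gamma^{\lambda'}(q,m) \ = \ \frac{2}{(n+1)!}\sum_{\substack{\text{proper colorings}\\ c\,:\,V\to[m]}} q^{\sum_v c(v)}\prod_{i<j}\left(q^{c(u_j)}-q^{c(u_i)}\right).
\]
For $m\le n$, two of the $u_j$ share a color, and so the difference is zero.
\end{example}

We pursue the determinant in Section~\ref{sec:local}, where it leads to very large graphs. To obtain small graphs we imitate its factorization instead, with one gadget for each of the $\binom{n+1}2$ factors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M:=\binom{n+1}{2}\ge3$, and list the two-element subsets of $\{0,\dots,n\}$ as $L_i=\{a_i,b_i\}$, with $i\in\ZZ/M$. For each $i$ choose $d_i\in L_{i+1}\setminus L_i$.

For $\kappa\in(\ZZ/2)^M$ we define a graph $G_\kappa$. It contains a clique $u_0,\dots,u_n$, the \emph{palette}. To give a vertex the \emph{list} $L\subseteq\{0,\dots,n\}$ means to join it to all $u_j$ with $j\notin L$. For each $i$ we add
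\begin{itemize}
\item two adjacent vertices $w_i^0$ and $w_i^1$, both with list $L_i$;
\item four vertices $m_i^{\alpha\beta}$, for $\alpha,\beta\in\ZZ/2$, where $m_i^{\alpha\beta}$ is joined to $w_i^\alpha$ and $w_{i+1}^\beta$. Its list is $\{a_i,d_i\}$ if $\alpha+\beta=\kappa_i$, and $\{b_i,d_i\}$ otherwise.
\end{itemize}
The graph $G_\kappa$ is connected and has $n+1+6M=(n+1)(3n+1)$ vertices.

We first show that $\cP_n(G_\kappa)$ does not depend on $\kappa$. Fix an $n$-coloring $c$ of the palette, and let $P(\kappa,c)$ be the sum of the terms of $\cP_n(G_\kappa)$ that come from extensions of $c$. Let $\mathbf e_i$ denote the $i$th unit vector. The map
\[
w_i^\alpha\mapsto w_i^{\alpha+1}, \qquad m_i^{\alpha\beta}\mapsto m_i^{\alpha+1,\beta}, \qquad m_{i-1}^{\alpha\beta}\mapsto m_{i-1}^{\alpha,\beta+1},
\]
which fixes all other vertices, is an isomorphism from $G_\kappa$ to $G_{\kappa+\mathbf e_{i-1}+\mathbf e_i}$. It fixes the palette, and the vectors $\mathbf e_{i-1}+\mathbf e_i$ generate all vectors with sum zero. So $P(\kappa,c)$ depends only on $c$ and on the parity $\sum_i\kappa_i$.

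The palette has $n+1$ vertices, so $c(u_{a_i})=c(u_{b_i})$ for some $i$. Each $m_i^{\alpha\beta}$ is adjacent to exactly one of $u_{a_i}$ and $u_{b_i}$. Changing $\kappa_i$ moves this edge to the other one and changes nothing else. Every extension of $c$ therefore has the same monomial in $G_\kappa$ and in $G_{\kappa+\mathbf e_i}$. Hence $P(\kappa,c)$ does not depend on the parity either, and we may sum over $c$.

Next we decide when $G_\kappa$ has a proper coloring with the colors $0,\dots,n$. We may assume that $u_j$ has color $j$, so that every other vertex takes a color from its list. The pair $w_i^0,w_i^1$ uses both colors of $L_i$. Define $\alpha_i$ by requiring that $w_i^{\alpha_i}$ has color $a_i$. Then the vertex of color $d_i$ in the next pair is $w_{i+1}^{\beta_i}$, where $\beta_i=\alpha_{i+1}+\eta_i$, with $\eta_i=0$ if $d_i=a_{i+1}$ and $\eta_i=1$ otherwise.

The vertices $m_i^{\alpha\beta}$ form an independent set, so we can treat them one at a time. Those with $\beta\ne\beta_i$ can take the color $d_i$, because $d_i\notin L_i$. The two with $\beta=\beta_i$ must take the other color in their lists. If $\alpha_i+\beta_i=\kappa_i$, this is the color of $w_i^\alpha$ for both values of $\alpha$; otherwise it is for neither. Thus the coloring extends if and only if
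\begin{equation}\label{eq:parity}
\alpha_i+\alpha_{i+1} \ = \ \kappa_i+\eta_i+1 \qquad\text{for all } i\in\ZZ/M \, .
\end{equation}
This system has a solution if and only if $\sum_i(\kappa_i+\eta_i+1)=0$.

Let $G$ and $G'$ be graphs $G_\kappa$ for which this sum is $0$ and $1$, respectively. Then $G$ has chromatic number $n+1$, as it contains the palette, and $G'$ is not $(n+1)$-colorable. In $G'$ we can satisfy all but one of the equations~\eqref{eq:parity} and give the two remaining vertices one new color, so its chromatic number is $n+2$.
\end{proof}


\section{The structure of local relations}\label{sec:local}

Let $f$ be a graph invariant with values in a field $K$. We call $k$-pieces $F_1,\dots,F_r$ \emph{$f$-dependent} if there are $\alpha_1,\dots,\alpha_r\in K$, not all zero, such that
\begin{equation}\label{eq:local}
\sum_{i=1}^r\alpha_i\,f(F_iH) \ = \ 0
\end{equation}
for every $k$-labeled graph $H$ with pairwise non-adjacent terminals. If the $F_i$ are pairwise non-isomorphic, we call~\eqref{eq:local} a \emph{local relation} for $f$. By~\eqref{eq:glue}, pieces whose color functions in a spin model are linearly dependent are $Z$-dependent.

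Let $r\ge2$. A \emph{frame} is a graph $\Gamma$ with pairwise non-adjacent terminals labeled by $T:=[r]\times[k]$, such that for every $\sigma\in A_r$ the permutation $(j,l)\mapsto(\sigma(j),l)$ of $T$ extends to an automorphism of $\Gamma$. The terminals $(j,1),\dots,(j,k)$ form the $j$th \emph{block}. We write $\Gamma[F_1,\dots,F_r]$ for the graph obtained by gluing $F_j$ to the $j$th block for each $j$, and we set
\[
\Gamma^+ \ := \ \Gamma[F_1,F_2,F_3,\dots,F_r] \qquad\text{and}\qquad \Gamma^- \ := \ \Gamma[F_2,F_1,F_3,\dots,F_r] \, .
\]

\begin{lemma}\label{lem:alternate}
If $F_1,\dots,F_r$ are $f$-dependent, then $f(\Gamma^+)=f(\Gamma^-)$ for every frame $\Gamma$.
\end{lemma}

\begin{proof}
For $i_1,\dots,i_r\in[r]$ let
\[
D(i_1,\dots,i_r) \ := \ f\bigl(\Gamma[F_{i_1},F_{i_2},F_{i_3},\dots,F_{i_r}]\bigr)-f\bigl(\Gamma[F_{i_2},F_{i_1},F_{i_3},\dots,F_{i_r}]\bigr) .
\]
An even permutation of the glued pieces preserves the isomorphism type of the graph. If two of the indices are equal, then so does the transposition of these two pieces, and hence every permutation. In that case $D(i_1,\dots,i_r)=0$.

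Choose $j$ with $\alpha_j\ne0$. Applying~\eqref{eq:local} to each of the two terms of $D$ gives
\[
\sum_{i=1}^r\alpha_i\,D(1,\dots,j-1,i,j+1,\dots,r) \ = \ 0 \, .
\]
Every summand with $i\ne j$ has a repeated index, and so $D(1,\dots,r)=0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $r\ge3$ and $g\ge1$, and let $F_1,\dots,F_r$ be pairwise non-isomorphic $k$-pieces. There is a frame $\Gamma$ for which $\Gamma^+$ and $\Gamma^-$ are connected and non-isomorphic. If $k=1$ and the $F_i$ are trees, then $\Gamma^+$ and $\Gamma^-$ can be taken bipartite and of girth at least $g$.
\end{lemma}

\begin{proof}
For each $\sigma\in A_r$ take a vertex $h_\sigma$, called a \emph{hub}. For each $(j,l)\in T$, join $h_\sigma$ to the terminal $(\sigma(j),l)$ by a new path of length $2g\,((j-1)k+l)$. Attach the same number of leaves to every hub, so many that the hubs are exactly the vertices of maximum degree in $\Gamma^+$ and in $\Gamma^-$. This is a frame, with $\rho\in A_r$ acting on the hubs by $h_\sigma\mapsto h_{\rho\sigma}$. Both $\Gamma^+$ and $\Gamma^-$ are connected.

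Suppose that $\phi:\Gamma^+\to\Gamma^-$ is an isomorphism. It permutes the hubs; say $\phi(h_{\rm id})=h_\sigma$. Every terminal has degree at least $|A_r|\ge3$. So the paths that start at a hub and continue as long as they meet vertices of degree two are exactly the pendant edges and the paths that we attached. Therefore $\phi$ maps $\Gamma$ onto itself. The paths from $h_{\rm id}$ to the terminals have distinct lengths, which forces $\phi(j,l)=(\sigma(j),l)$ for all $(j,l)$.

Every component of a piece contains a terminal, so $\phi$ maps the piece at block $j$ onto the piece at block $\sigma(j)$, preserving labels. With $\tau:=(1\,2)$, this says that $F_j\cong F_{\tau\sigma(j)}$ for all $j$. Hence $\sigma=\tau$, which is impossible because $\sigma$ is even.

Finally, all paths from hubs to terminals have even length at least $2g$. So $\Gamma$ is bipartite and has girth at least $g$, and hanging trees at its vertices preserves both properties.
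\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By adding further pieces with coefficient zero, we may assume that the local relation has $r\ge3$ terms. Now apply Lemmas~\ref{lem:alternate} and~\ref{lem:rigid}.
\end{proof}

The pair in Lemma~\ref{lem:rigid} depends only on the pieces. It thus serves simultaneously for all invariants for which these pieces are dependent, even if the coefficients differ. Combining this with Lemma~\ref{lem:poly} gives the following.

\begin{corollary}\label{cor:bipartite}
For all $n$ and $g$ there are non-isomorphic connected bipartite graphs of girth at least $g$ with the same $\cP_n$ and the same $U$-polynomial. In particular, they have the same chromatic symmetric function and the same $q$-chromatic polynomial for $\lambda=\bone$.
\end{corollary}

\begin{example}
There are four rooted trees with at most three vertices. In the Potts model their color functions are $1$, $\ell:=p_1+tx_a$, $\ell^2$, and
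\[
\sum_b x_b\,(1+t\delta_{ab})(p_1+tx_b) \ = \ \ell^2-p_1\,\ell+\left(p_1^2+tp_2\right).
\]
This dependence is a case of the deletion--near-contraction relation of~\cite{AMOZ}. So a frame with $r=4$ already yields bipartite graphs with the same $U$-polynomial.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:bipartite}]
Let $d:=\max(n,3)$. There are $d+1$ pairwise non-isomorphic rooted trees with at most $d$ vertices. Their color functions are linearly dependent in every spin model with $n$ colors, because $d+1>n$. By Lemma~\ref{lem:poly} they are also linearly dependent in every Potts model. Apply Lemmas~\ref{lem:alternate} and~\ref{lem:rigid}.
\end{proof}

Pairs of large girth with equal $U$-polynomials were first constructed in~\cite{ACSZ}. Corollary~\ref{cor:bipartite} shows that the conjectures on trees in~\cite{Stanley,LW,BBV} do not extend to bipartite graphs of any prescribed girth.

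We conclude this section with an application to logic. The Finite Rank Theorem of Godlin, Kotek, and Makowsky (see~\cite{KM}) implies that, if $f$ is a graph polynomial definable in monadic second-order logic with modular counting, then the matrix $(f(FH))_{F,H}$ indexed by the $1$-labeled graphs has finite rank.

\begin{corollary}\label{cor:rank}
If the matrix $(f(FH))_{F,H}$ indexed by the $1$-labeled graphs has finite rank, then $f$ does not distinguish the connected bipartite graphs of girth at least $g$, for any $g$. In particular, no graph polynomial definable in monadic second-order logic with modular counting distinguishes all graphs.
\end{corollary}

\begin{proof}
Any $r$ rooted trees are $f$-dependent once $r$ exceeds the rank. Apply Lemmas~\ref{lem:alternate} and~\ref{lem:rigid}.
\end{proof}


\section{Complete Families of Spin Models}\label{sec:families}

We now allow infinitely many spin models at once. For a symmetric matrix $B$ over $K$, let $Z_B(G)\in K[x_1,\dots,x_n]$ be the partition function with the $x_a$ left as indeterminates. A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

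\begin{theorem}\label{thm:families}
Let $\cB$ be a set of symmetric matrices, of arbitrary finite sizes, over a field $K$ of characteristic zero. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item The invariants $Z_B$ with $B\in\cB$ together distinguish all graphs.
\item For every $k$, no nonzero multi-affine polynomial in $K[y_{uv}:1\le u<v\le k]$ vanishes at all the points $(B_{c(u)c(v)})_{u<v}$, where $B\in\cB$ and $c$ is a map from $[k]$ to the index set of $B$.
\item The tuples $(Z_B(G))_{B\in\cB}$, one for each isomorphism class of graphs, are linearly independent over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (b) fails for the polynomial $\sum_F\alpha_F\prod_{uv\in E(F)}y_{uv}$, where $F$ runs over the graphs with vertex set $[k]$. We view these graphs as $k$-pieces. They are pairwise non-isomorphic, and their color functions satisfy $\sum_F\alpha_FF(c)=0$ for every $B\in\cB$. Lemmas~\ref{lem:alternate} and~\ref{lem:rigid} (after adding pieces, if there are fewer than three) give one non-isomorphic pair on which all $Z_B$ agree. So (a) implies (b).

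Suppose next that (c) fails, say $\sum_G\alpha_GZ_B(G)=0$ for all $B\in\cB$, where the sum is over finitely many non-isomorphic graphs and the $\alpha_G$ are nonzero. As $Z_B(G)$ is homogeneous of degree $|V(G)|$, we may assume that all these graphs have vertex set $[k]$. Put $y_{vu}:=y_{uv}$ and
\[
P \ := \ \sum_G\alpha_G\sum_{\sigma\in S_k} \ \prod_{uv\in E(G)}y_{\sigma(u)\sigma(v)} \, .
\]
This polynomial is multi-affine, and it is nonzero because $K$ has characteristic zero. Its value at $(B_{c(u)c(v)})$ is $\prod_a|c^{-1}(a)|!$ times the coefficient of $x^c$ in $\sum_G\alpha_GZ_B(G)$, which is zero. So (b) implies (c). Clearly (c) implies (a).
\end{proof}

If $B$ is the adjacency matrix of a graph $H$, then $Z_B$ is the \emph{$H$-chromatic function} of Miezaki, Munemasa, Nishimura, Sakuma, and Tsujie~\cite{MMNST}. Setting all $x_a=1$ gives the number $\hom(G,H)$ of homomorphisms. The ``if'' part of the next result is proved in~\cite{MMNST}; we obtain the converse.

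\begin{corollary}\label{cor:hereditary}
Let $\cC$ be a class of graphs. The $H$-chromatic functions with $H\in\cC$ distinguish all graphs if and only if every graph is an induced subgraph of a member of $\cC$.
\end{corollary}

\begin{proof}
If every graph occurs, then the points in Theorem~\ref{thm:families}(b) are all the $0/1$-vectors, and no nonzero multi-affine polynomial vanishes on all of these.

Suppose that $J$ does not occur. Attach one leaf to each vertex of $J$, and call the resulting graph $J'$, with vertex set $[k]$. Consider
\[
\prod_{uv\in E(J')}y_{uv}\prod_{uv\notin E(J')}(1-y_{uv}) \, .
\]
If this is nonzero at the point given by $c:[k]\to V(H)$, then $c$ preserves adjacency and non-adjacency. For distinct $u,v\in V(J)$, the image of the leaf at $u$ is adjacent to $c(u)$ and not to $c(v)$, so $c(u)\ne c(v)$. Thus $J$ is an induced subgraph of $H$, and $H\notin\cC$. Hence Theorem~\ref{thm:families}(b) fails.
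\end{proof}

\begin{remark}
The numbers $\hom(G,H)$, for all $H$, determine $G$; see~\cite{AKW} for this classical fact and for restrictions on $H$. By Corollary~\ref{cor:hereditary}, the targets $H$ cannot be restricted to any proper class closed under induced subgraphs, such as the perfect or the claw-free graphs. The situation on the other side is different: Dvo\v r\'ak~\cite{Dvorak} proved that the numbers $\hom(H,G)$ for $2$-degenerate $H$ determine $G$.
\end{remark}

\begin{example}
The infinite Kneser graph on the $k$-subsets of $\ZZ_{>0}$ has, up to isomorphism, at most $(kN)^{kN}$ induced subgraphs on $N$ vertices. For large $N$ this is less than the number of graphs on $N$ vertices. So for no fixed $k$ does its chromatic function distinguish all graphs, although these functions for all $k$ together do~\cite{MMNST}.
\end{example}


\section{The $U$-polynomial and the Loopy Polynomial}\label{sec:loopy}

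To compare two invariants, we need a frame that one of them can see. Given a spin model, let
\[
\pi_{ab} \ := \ \sum_{j=1}^n x_j\,B_{aj}\,B_{jb}
\]
be the color function of a path of length two whose ends are the terminals. We call a model over $\QQ$ with $n\ge2$ colors \emph{free} if all $x_a$ are nonzero and the numbers $\pi_{ab}$ with $a\le b$ are positive and multiplicatively independent.

\begin{theorem}\label{thm:converse}
Let $r\ge2$, and suppose that the $k$-pieces $F_1,\dots,F_r$ have linearly independent color functions in a free spin model. Then there is a connected frame $\Gamma$ with $Z(\Gamma^+)\ne Z(\Gamma^-)$.
\end{theorem}

The proof again uses a weight vector $\lambda$, with $\pi_{ab}$ in the role of $q^b$. A suitable $\lambda$ separates colorings, as it does for the $q$-chromatic polynomial in work of Beck, Braun, and Cornejo~\cite{BBC}. The last step is a standard interpolation argument.

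\begin{proof}
For $c:T\to[n]$, let $c_j$ be its restriction to the $j$th block. If $\Gamma$ is a frame, then $x^c$ and the color function $\Gamma(c)$ are unchanged when $c$ is replaced by $c\circ\sigma$ with $\sigma\in A_r$. Averaging over $A_r$, as in Example~\ref{ex:vandermonde}, gives
\[
Z(\Gamma^+)-Z(\Gamma^-) \ = \ \frac2{r!}\sum_{c\,:\,T\to[n]} x^c\,\Gamma(c)\,\det\bigl(F_i(c_j)\bigr)_{i,j=1}^r \, .
\]
The summand is constant on each $A_r$-orbit $O$ of colorings, so
\begin{equation}\label{eq:orbits}
Z(\Gamma^+)-Z(\Gamma^-) \ = \ \sum_O\omega_O\,\Gamma(O)
\end{equation}
with rational numbers $\omega_O$ that do not depend on $\Gamma$. Since the color functions of the $F_i$ are linearly independent, the determinant is nonzero for some $c$. Thus some $\omega_O$ is nonzero.

For $\lambda\in\ZZ_{>0}^T$ we define a connected frame $\Gamma_\lambda$. It has a hub $h_\sigma$ for each $\sigma\in A_r$, and for each $v\in T$ this hub is joined to the terminal $\sigma(v)$ by $\lambda_v$ new paths of length two. Then
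\[
\Gamma_\lambda(c) \ = \ \prod_{\sigma\in A_r} \ \sum_{a=1}^n x_a\prod_{v\in T}\pi_{a,\,c(\sigma(v))}^{\lambda_v} \, .
\]
Introduce indeterminates $w_{v,a,b}=w_{v,b,a}$, for $v\in T$ and $a,b\in[n]$, and let
\[
\gamma_c \ := \ \sum_{a=1}^n x_a\prod_{v\in T}w_{v,a,c(v)} \qquad\text{and}\qquad N_c \ := \ \prod_{\sigma\in A_r}\gamma_{c\circ\sigma} \, .
\]
Thus $N_c$ depends only on the orbit of $c$, and $\Gamma_\lambda(c)$ is its value at $w_{v,a,b}=\pi_{ab}^{\lambda_v}$.

The polynomial $\gamma_c$ is multi-affine, it has $n\ge2$ terms, and no variable occurs in two of them. This implies that it is irreducible. Indeed, two nonconstant factors would use disjoint sets of variables, one factor would have at least two terms, and any variable of the other would then occur in two terms of $\gamma_c$. Moreover, $w_{v,b,b}$ occurs in $\gamma_c$ if and only if $c(v)=b$, so any nonzero multiple of $\gamma_c$ by a scalar determines $c$. By unique factorization, different orbits have different polynomials $N_O$. Hence
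\[
R \ := \ \prod_O N_O\prod_{O\ne O'}(N_O-N_{O'}) \ \ne \ 0 \, .
\]

The substitution $w_{v,a,b}=\pi_{ab}^{\lambda_v}$ turns each monomial of $R$ into a function $\lambda\mapsto\prod_v\theta_v^{\lambda_v}$. Because the model is free, different monomials give different tuples $(\theta_v)_{v\in T}$ of positive numbers. Distinct characters of the semigroup $\ZZ_{>0}^T$ are linearly independent, so the value of $R$ is nonzero for some $\lambda$. For this $\lambda$, the numbers $\Gamma_\lambda(O)$ are distinct and nonzero.

Finally, glue $m\ge1$ copies of $\Gamma_\lambda$ along their terminals. The result is a connected frame for which~\eqref{eq:orbits} equals $\sum_O\omega_O\,\Gamma_\lambda(O)^m$. By the Vandermonde determinant, this is nonzero for some~$m$.
\end{proof}

The \emph{loopy polynomial} $\cL_G(t,z_0,z_1,\dots)$ is defined on multigraphs by the following rules~\cite[Definition~1.1 and Proposition~2.1]{KNSV}. It is multiplicative over disjoint unions, its value on one vertex with $m$ loops is $z_m$, and
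\begin{equation}\label{eq:loopy}
\cL_G \ = \ \cL_{G/e}+t\,\cL_{G-e}
\end{equation}
for every edge $e$ that is not a loop. Here $G/e$ is formed by identifying the ends of $e$ and keeping $e$ as a loop. If $t$ has degree $1$ and $z_m$ has degree $m$, then $\cL_G$ is homogeneous of degree $|E|$. As $\Gamma^+$ and $\Gamma^-$ have the same number of edges, we may and do set $t=1$ in $\cL$.

We use $3$-pieces, written as products of the following: the edgeless piece $1$, the edge $e_{uv}$ between the terminals $u$ and $v$, the leaf $\ell_u$ at the terminal $u$, and the path $s_{12}$ of length two between the terminals $1$ and $2$. We abbreviate $\delta_{uv}:=\delta_{c(u)c(v)}$.

\begin{proof}[Proof of Theorem~\ref{thm:loopy}{\rm(a)}]
Consider the six pieces
\[
1, \quad e_{12}, \quad e_{13}, \quad e_{23}, \quad e_{12}e_{13}, \quad e_{12}e_{13}e_{23} \, .
\]
In a Potts model, their color functions depend only on the partition of $\{1,2,3\}$ into color classes. There are five such partitions, so the six functions are linearly dependent. By Lemma~\ref{lem:alternate}, $\Gamma^+$ and $\Gamma^-$ have the same $U$-polynomial for every frame $\Gamma$.

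Now take the model
\[
x \ = \ \left(2,\tfrac32\right), \qquad B \ = \ \begin{pmatrix}2&1\\1&3\end{pmatrix}.
\]
Its partition function $Z$ is an evaluation of $\cP_2$. It is also an evaluation of $\cL$. To see this, extend $Z$ to multigraphs by giving a loop at a vertex of color $a$ the weight $B_{aa}$. Then $Z$ is multiplicative. We have $B_{12}=1$ and $x_a^2(B_{aa}-1)=x_aB_{aa}$ for $a=1,2$, which gives $Z(G)-Z(G-e)=Z(G/e)$. So $Z$ is the value of $\cL$ at $z_m=\sum_ax_aB_{aa}^m$.

The model is free, because $\pi_{11}=\frac{19}2$, $\pi_{12}=\frac{17}2$, and $\pi_{22}=\frac{31}2$. The color function of $e_{uv}$ is $1+\varepsilon_{uv}$, where $\varepsilon_{uv}:=c(u)\,\delta_{uv}$. Any product of two different $\varepsilon_{uv}$ equals $\varepsilon_{12}\varepsilon_{13}$. So our six functions arise by a unitriangular change from
\[
1, \quad \varepsilon_{12}, \quad \varepsilon_{13}, \quad \varepsilon_{23}, \quad \varepsilon_{12}\varepsilon_{13}, \quad \varepsilon_{12}\varepsilon_{13}\varepsilon_{23} \, .
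\]
Suppose that a combination of these, with coefficients $\alpha,\beta_{12},\beta_{13},\beta_{23},\mu,\mu'$, vanishes. The two colorings in which only $u$ and $v$ share a color give $\alpha+\beta_{uv}=\alpha+2\beta_{uv}=0$. Hence $\alpha$ and all $\beta_{uv}$ are zero. The two constant colorings then give $\mu+\mu'=4\mu+8\mu'=0$, so $\mu=\mu'=0$.

The color functions are therefore linearly independent, and Theorem~\ref{thm:converse} supplies a connected frame with $Z(\Gamma^+)\ne Z(\Gamma^-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loopy}{\rm(b)}]
We use the twelve simple pieces
\begin{equation}\label{eq:twelve}
\ell_2\cdot\{1,e_{13}\}\cdot\{1,\ell_1,\ell_2,s_{12}\} \qquad\text{and}\qquad \ell_1e_{23}\cdot\{1,e_{12}\}\cdot\{1,e_{13}\} \, ,
\end{equation}
where one factor is chosen from each set.

We first show that they are $\cL$-dependent. For linear combinations $\Phi$ and $\Psi$ of $3$-labeled multigraphs, write $\Phi\equiv\Psi$ if $\cL(\Phi H)=\cL(\Psi H)$ for every $3$-labeled multigraph $H$, with $\cL$ extended linearly. This relation is preserved by products. Let $o_1$ be a loop at terminal $1$. Applying~\eqref{eq:loopy} to the edge at terminal $1$ gives $\ell_1\equiv o_1+z_0$ and $s_{12}\equiv o_1e_{12}+\ell_2$. Hence
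\[
s_{12}-\ell_1-\ell_2+z_0 \ \equiv \ o_1\,(e_{12}-1) \, .
\]
By~\eqref{eq:loopy}, applied twice, multiplying by $(e_{12}-1)(e_{13}-1)$ has the effect of identifying all three terminals and adding two loops. After this identification, both $\ell_2o_1$ and $\ell_1e_{23}$ consist of one leaf and one loop. Therefore
\[
\ell_2\,(e_{13}-1)(s_{12}-\ell_1-\ell_2+z_0) \ \equiv \ \ell_1e_{23}\,(e_{12}-1)(e_{13}-1) \, .
\]
This is a nontrivial relation among the pieces~\eqref{eq:twelve}. By Lemma~\ref{lem:alternate}, $\Gamma^+$ and $\Gamma^-$ have the same loopy polynomial for every frame $\Gamma$.

Now take the Potts model with three colors, $B_{ab}=1+\delta_{ab}$, and $x=(2,3,8)$. Here
\[
\pi_{11}=19, \quad \pi_{22}=22, \quad \pi_{33}=37, \quad \pi_{12}=18, \quad \pi_{13}=23, \quad \pi_{23}=24 \, .
\]
Each of the primes $11,19,23,37$ divides just one of these numbers, and the remaining two, $18=2\cdot3^2$ and $24=2^3\cdot3$, are multiplicatively independent. So the model is free. With $\xi:=x_{c(1)}$, the color functions are
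\[
e_{uv}=1+\delta_{uv}, \qquad \ell_u=13+x_{c(u)}, \qquad s_{12}=\ell_1+\ell_2-13+\delta_{12}\,\xi \, .
\]
After an invertible change of the twelve coefficients, a linear combination of the pieces~\eqref{eq:twelve} thus has color function
\[
\ell_2\,(A+\alpha\,\delta_{12}\,\xi)+\delta_{13}\,\ell_2\,(A'+\alpha'\delta_{12}\,\xi)+\ell_1(1+\delta_{23})\bigl(\beta+\mu\,\delta_{12}+\beta'\delta_{13}+\mu'\delta_{12}\delta_{13}\bigr),
\]
where $A=A_0+A_1\ell_1+A_2\ell_2$ and $A'=A_0'+A_1'\ell_1+A_2'\ell_2$. Suppose that it vanishes. Note that $\ell_u$ takes three distinct nonzero values. We consider four kinds of colorings in turn.
\begin{enumerate}
\item If all three colors differ, we get $\ell_2A+\beta\ell_1=0$ whenever $c(1)\ne c(2)$. For fixed $c(2)$ this is affine in $\ell_1$ and vanishes at two values. So $A_1\ell_2+\beta=0$ and $A_0+A_2\ell_2=0$ for all $c(2)$, and thus $A_0=A_1=A_2=\beta=0$.
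\item If $c(1)=c(2)\ne c(3)$, we get $\alpha\xi+\mu=0$ for all $c(1)$, and thus $\alpha=\mu=0$.
\item If $c(1)=c(3)\ne c(2)$, we get $\ell_2A'+\beta'\ell_1=0$, and $A'_0=A'_1=A'_2=\beta'=0$ as in (1).
\item If all three colors agree, we get $\alpha'\xi+2\mu'=0$ for all $c(1)$, and thus $\alpha'=\mu'=0$.
\end{enumerate}
So the twelve color functions are linearly independent. Theorem~\ref{thm:converse} supplies a connected frame for which this Potts model separates $\Gamma^+$ from $\Gamma^-$, and so their $U$-polynomials differ.
\end{proof}


\section{Open Questions}

Our constructions show that certain pairs exist, but they say little about the smallest ones.

\begin{enumerate}
\item Is $\nu(n)$ of order $n^2$? We do not even know whether $\nu(n)/n$ is unbounded. Markstr\"om's further conjecture that $\nu$ is strictly increasing~\cite{Markstrom} is also not settled by our results.
\item The graphs in Theorem~\ref{thm:loopy} are very large, while the computations in~\cite{KNSV} only exclude examples with at most eleven vertices. How small can they be?
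\end{enumerate}

The graphs in Theorem~\ref{thm:main} and Corollary~\ref{cor:bipartite} have many cycles, and their maximum degree grows with $n$. This suggests two more questions.

\begin{enumerate}
\item[(3)] Is there an $n$ such that $\cP_n$ distinguishes all trees, or all graphs of maximum degree three?
\item[(4)] For which classes of graphs does Theorem~\ref{thm:local} remain true when the pair is required to lie in the class? Does it hold for planar graphs?
\end{enumerate}


\section*{AI disclosure}

This paper was written by an AI model. The proofs do not rely on computer calculations.


\end{document}
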